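# Exact canonical time averages of a quantum system in a deterministic thermostat

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic thermostat is constructed for quantum systems with arbitrary interactions. The system is coupled to a fixed train of Gaussian pulses whose time argument is shifted by $-i/2T$. The equation of motion is linear and needs no spectral or thermodynamic input. For every finite-dimensional system with irreducible coupling, every temperature and every initial state, the time-averaged state is proved to converge to the canonical one with a power-law error. For infinite-dimensional systems with a finite partition function, convergence holds in the mean after an arbitrarily small random perturbation of the initial state. This includes any number of interacting fermions in a harmonic oscillator.

## 1 Introduction and summary

The thermal properties of a finite quantum system are contained in the statistical operator

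$$
\rho=\frac{e^{-\beta H}}{Z},\qquad Z=\operatorname{tr}e^{-\beta H},\qquad \beta=\frac1T \tag{1}
$$

(with $\hbar=k_B=1$). A thermostat is a modification of the equations of motion that makes (1) the time average of a single trajectory.

Classically, the Nosé–Hoover method [1] obtains such a modification from the equipartition theorem. Early quantum versions are due to Grilli and Tosatti [2] and to Kusnezov [3], whose method requires the caloric curve as input. Schnack [4] avoided this input by attaching a thermometer and correcting the temperature with complex time steps. For four fermions in an oscillator he found numerically that the occupation numbers become canonical, except near the ground state.

Mentrup and Schnack [5] later derived Nosé–Hoover equations with the exact stationary distribution for non-interacting particles in an oscillator, and tested ergodicity numerically. They asked whether interacting systems can be thermostated without diagonalising $H$.

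Rigorous results are available in two neighbouring settings.

* *Stochastic dynamics at finite temperature.* Lindblad generators with exact detailed balance are known [6], and thermal averages can be estimated from one of their trajectories [7]. Wu, Tong, Mao and Zhang [8] obtain the whole Scrooge distribution of wave functions, using jump operators that contain $\sqrt\rho$.
* *Deterministic dynamics at infinite temperature.* Fibonacci drives distribute a state uniformly over a finite-dimensional Hilbert space for almost every pair of gates [9]. The Thue–Morse drive does so for a qubit, although extremely slowly [10].

I know of no deterministic thermostat that has been proved to give (1) for general $H$.

The idea of this article is to move the complex time from the system to the thermostat. We take an entire operator function $\mathcal V(z)$, Hermitian for real $z$, and solve

$$
i\frac{d\psi}{dt}=\Big[H+\mathcal V\big(t-\tfrac{i\beta}{2}\big)\Big]\psi . \tag{2}
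$$

On the real axis, the drive $\mathcal V$ heats the system to infinite temperature. The solution of (2) is the analytic continuation of that unitary motion. Between pulses the continuation is almost exactly a multiplication by $e^{-\beta H/2}$, so the infinite-temperature average turns into (1).

One explicit pulse train then serves all Hamiltonians and temperatures.

* In finite dimension the error is $O(t^{-\alpha})$ for every initial state, and $\alpha>0$ does not depend on $T$ (Theorem 1). The hypothesis on the coupling is necessary as well as sufficient.
* Unbounded Hamiltonians are covered by Theorem 2. It applies to the fermion system of [4], including its two-body repulsion.
* For controllable systems the entire Scrooge distribution is obtained, without noise and without $\sqrt\rho$ (Corollary 3).

Several ingredients are borrowed. The vector $e^{-\beta H/2}\varphi$ with random $\varphi$ is the thermal pure state of [11]. Non-Hermitian pulses are known to produce asymmetric transitions [12], and shifted Gaussian filters generate Boltzmann factors in [6]. The nesting of the pulses, and the comparison of copies with and without a spacer, come from Chacon's construction [13]. A norm that decreases along a hierarchy of words is used in [10]. Replacing noise by a completely uniformly distributed sequence goes back to Chentsov [14].

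## 2 Method and setup

### 2.1 Model state and equations of motion

The state $\psi$ belongs to a separable Hilbert space of dimension $d\le\infty$. The operator, trace and Hilbert–Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Two assumptions are made throughout.

**(A)** $H$ is self-adjoint and bounded below, and $Z<\infty$ at the desired $\beta>0$. We choose the zero of energy so that $H\ge0$.

**(B)** The coupling operators $V_1,\dots,V_r$ are bounded and self-adjoint. The only bounded operators commuting with all $e^{iHt}$ and all $V_j$ are multiples of the identity.

If (B) fails, a nontrivial projection commutes with $H$ and the $V_j$. A state in its range stays there and cannot reproduce (1).

The drive defined below is bounded on horizontal strips. All propagators are therefore given by convergent Dyson series in $\mathcal V$. Besides that of (2), we need two:

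* $U(t)$ is the unitary propagator of $H+\mathcal V(t)$ from $0$ to $t$.
* $W(t)$ is the propagator from $t$ to $t-i\beta/2$. It solves $d\varphi/ds=-[H+\mathcal V(t-is)]\varphi$ from $s=0$ to $s=\beta/2$.

We write the initial state as

$$
\psi(0)=W(0)\chi . \tag{3}
$$

For $d<\infty$ this is no restriction, since $W(0)$ is invertible. For $d=\infty$ it means that the run begins with one imaginary time step.

### 2.2 Time averaging

Equation (2) does not conserve the norm. We average first and normalise afterwards:

$$
\hat R(t)=\frac1t\int_0^t|\psi(s)\rangle\langle\psi(s)|\,ds,\qquad R(t)=\frac{\hat R(t)}{\operatorname{tr}\hat R(t)} . \tag{4}
$$

Equivalently, $R$ is the ordinary time average of the normalised state in the rescaled time $d\theta=\|\psi\|^2dt$. The squared norm thus plays the part of Nosé's scaling variable.

### 2.3 Thermostat and coupling

A *letter* is a point $u=(a_1,\dots,a_r,\tau)$ of the cube $Q=[0,1]^{r+1}$. Placed at time $t_*$, it contributes the pulse

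$$
e^{-(z-t_*-\tau)^2}\,a\cdot V,\qquad a\cdot V=\sum_j a_jV_j ,
$$

to $\mathcal V(z)$. The pulse width is our unit of time. The letter $0$ contributes nothing.

Fix a sequence of letters $u_1,u_2,\dots$ with the following property.

**(U)** For every $L$, the points $(u_{n+1},\dots,u_{n+L})$, $n=0,1,\dots$, are uniformly distributed in $Q^L$.

Knuth [15] constructed an explicit sequence in $[0,1)$ whose consecutive $L$-tuples are uniformly distributed for every $L$. For any such sequence, the tuples remain uniformly distributed when their starting index is restricted to an arithmetic progression [16]. Grouping Knuth's terms $r+1$ at a time therefore gives (U).

A *word* with $m$ cells is a list of $m-1$ letters, placed at the interior boundaries of $m$ adjacent time intervals of equal length. The time axis $t\ge0$ is divided into consecutive stages $k=1,2,\dots$. In stage $k$ the cells have length $3^k$, and we set

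$$
w_0=(u_1,\dots,u_{k-1}),\qquad w_j=(w_{j-1},\,0,\,w_{j-1},\,u_j,\,w_{j-1}),\quad j=1,\dots,k. \tag{5}
$$

The word $w_k$ is called a *block*. It has $k3^k$ cells and duration $k9^k$. Stage $k$ consists of $3^k$ copies of its block and lasts $k27^k$. No pulse is placed where two blocks meet.

The drive $\mathcal V$ is the sum of all these pulses. Their centres $c_n$ are at least $2$ apart, so $\mathcal V$ is entire and bounded on horizontal strips. If $a^{(n)}$ is the amplitude vector of the $n$-th pulse, (2) reads

$$
i\frac{d\psi}{dt}=\Big[H+e^{\beta^2/4}\sum_n e^{-(t-c_n)^2+i\beta(t-c_n)}\,a^{(n)}\cdot V\Big]\psi . \tag{6}
$$

The numbers $c_n$ and $a^{(n)}$ do not depend on $H$, the $V_j$ or $\beta$.

Below, $C$ denotes constants that may depend on $H$, the $V_j$, $\beta$ and the fixed sequence. Put $\varepsilon(t)=\max_{0\le s\le\beta/2}\|\mathcal V(t-is)\|$. This function is bounded by $C\sum_ne^{-(t-c_n)^2}$. If $t$ lies in stage $k\ge2$, at most $Ck9^k$ pulses have occurred and $t\ge(k-1)27^{k-1}$. Hence

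$$
\frac1t\int_0^t\varepsilon(s)\,ds\le C\,3^{-k}. \tag{7}
$$

In particular, the state follows the unperturbed Schrödinger equation during most of the run.

## 3 Results

### 3.1 The canonical ensemble as a time average

**Theorem 1.** *Let $d<\infty$ and assume (B). There is an $\alpha>0$, independent of $\beta$, such that for every $\beta>0$, every $\psi(0)\neq0$ and all $t\ge1$,*

$$
\Big\|\hat R(t)-\frac{\|\chi\|^2}{d}e^{-\beta H}\Big\|_1\le C\|\chi\|^2t^{-\alpha},\qquad \|R(t)-\rho\|_1\le C\,t^{-\alpha}. \tag{8}
$$

*The constant $C$ does not depend on the initial state.*

The non-Hermitian coupling is essential. Suppose a prescribed unitary evolution gave the same limit for all initial states. Averaging over an orthonormal basis would show that this limit is $\mathbb 1/d$.

For $d=\infty$, choose any orthonormal basis $e_n$ and independent standard complex Gaussian numbers $\xi_n$. Write $\xi=\sum_n\xi_ne_n$. This formal sum defines a vector $K\xi=\sum_n\xi_nKe_n$ whenever $K$ is Hilbert–Schmidt. Lemma 4 shows that $W(t)$ is such an operator.

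**Theorem 2.** *Let $d=\infty$ and assume (A) and (B). Take any vector $\chi_0$ and any $\eta>0$, and put $\chi=\chi_0+\eta\xi$ in (3). Then, as $t\to\infty$,*

$$
\mathbb E\big\|\hat R(t)-\eta^2e^{-\beta H}\big\|_1\to0,\qquad \mathbb E\|R(t)-\rho\|_1\to0 . \tag{9}
$$

The perturbation is drawn once, and the motion is deterministic thereafter. Since the expectation stands outside the norm, (9) is a statement about individual trajectories. In both theorems the time average of $\|\psi\|^2$ also yields the partition function.

The Scrooge (or GAP) distribution of $\rho$ [17] is the law of the ray through $\sqrt\rho\,\varphi$, where $\varphi$ has density $d\,\langle\varphi|\rho|\varphi\rangle$ relative to the uniform measure on the unit sphere.

**Corollary 3.** *Let $d<\infty$, and suppose that $iH,iV_1,\dots,iV_r$ and $i\mathbb 1$ generate the Lie algebra $\mathfrak u(d)$. For every $\psi(0)\ne0$, the distribution in time of the ray through $\psi(t)$, weighted by $\|\psi(t)\|^2$, converges weakly to the Scrooge distribution of $\rho$.*

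### 3.2 The imaginary shift

**Lemma 4.** *The solution of (2) with initial state (3) is $\psi(t)=W(t)U(t)\chi$. Moreover,*

$$
\|W(t)-e^{-\beta H/2}\|_2\le\sqrt Z\,\big(e^{\beta\varepsilon(t)/2}-1\big)\le C\varepsilon(t). \tag{10}
$$

*Proof.* Let $U_\beta(t)$ be the propagator of (2). If $H$ is bounded, the equation $iY'(z)=[H+\mathcal V(z)]Y(z)$ with $Y(0)=\mathbb 1$ has an entire solution. Reaching $t-i\beta/2$ along either pair of sides of a rectangle gives

$$
U_\beta(t)W(0)=Y(t-i\beta/2)=W(t)U(t).
$$

For unbounded $H$, apply this to $H_n=\min(H,n)$. For $\operatorname{Im}z\le0$, the contractions $e^{-izH_n}$ converge strongly to $e^{-izH}$. By dominated convergence all four Dyson series converge strongly, so the identity persists.

The $n$-th term of the series for $W(t)$ is an integral over a simplex of volume $(\beta/2)^n/n!$. Its integrand has the form

$$
\pm\, e^{-s_0H}\,\mathcal V\,e^{-s_1H}\cdots\mathcal V\,e^{-s_nH},\qquad s_0+\dots+s_n=\beta/2,
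$$

where each factor $\mathcal V$ has norm at most $\varepsilon(t)$. The Schatten norm of $e^{-s_iH}$ with exponent $\beta/s_i$ equals $Z^{s_i/\beta}$, and the reciprocals of these exponents add up to $1/2$. Hölder's inequality therefore bounds the Hilbert–Schmidt norm of the integrand by $\sqrt Z\,\varepsilon(t)^n$. Summation over $n\ge1$ gives (10). ∎

### 3.3 Time evolution on the real axis

Let $\mathcal K$ be the Hilbert space of Hilbert–Schmidt operators, restricted to traceless ones if $d<\infty$. Conjugation by a unitary operator is unitary on $\mathcal K$. Nothing in this subsection involves $\beta$.

In the interaction picture, an isolated pulse with letter $u=(a,\tau)$ acts as the unitary gate

$$
G(u)=\mathcal T\exp\Big(-i\int_{-\infty}^{\infty}e^{-(s-\tau)^2}e^{iHs}(a\cdot V)e^{-iHs}\,ds\Big).
$$

Two unitary evolutions differ by at most the time integral of the norm of the difference of their generators. Thus $G$ is Lipschitz on $Q$ in operator norm. Also $G(0)=\mathbb 1$. We write $\mathcal G_uX=G(u)^\dagger XG(u)$.

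**Lemma 5.** *If $X\in\mathcal K$ and $\mathcal G_uX=X$ for all $u\in Q$, then $X=0$.*

*Proof.* Put $V_j(s)=e^{iHs}V_je^{-iHs}$. Differentiating $[X,G(u)]=0$ with respect to $a_j$ at $a=0$ gives

$$
\int e^{-(s-\tau)^2}[X,V_j(s)]\,ds=0,\qquad 0\le\tau\le1 .
$$

The left side is entire in $\tau$, so it vanishes for all $\tau$. The matrix elements of $[X,V_j(s)]$ are bounded and continuous in $s$, and the Fourier transform of a Gaussian has no zeros. Hence $X$ commutes with every $V_j(s)$.

The elements of $\mathcal K$ with this property form a closed subspace $\mathcal N$. It is invariant under the group $X\mapsto e^{iHt}Xe^{-iHt}$, which has pure point spectrum by (A). If $\mathcal N\neq\{0\}$, it therefore contains some $X\ne0$ with

$$
e^{iHt}Xe^{-iHt}=e^{i\nu t}X .
$$

Then $X^\dagger X$ commutes with all $e^{iHt}$ and $V_j$. By (B) it is a positive multiple of the identity.

For $d=\infty$ this contradicts $\|X\|_2<\infty$. For $d<\infty$ it makes $X$ invertible, and taking determinants gives $\nu=0$. Now (B) makes $X$ a multiple of the identity, contradicting $\operatorname{tr}X=0$. ∎

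For a word $w=(v_1,\dots,v_{m-1})$ with cell length $\ell$, put $E=e^{-iH\ell}$ and define

$$
\Gamma_0=\mathbb 1,\qquad \Gamma_n=G(v_n)E\,\Gamma_{n-1},\qquad \mathcal A_wX=\frac1m\sum_{n=0}^{m-1}\Gamma_n^\dagger X\Gamma_n .
$$

**Lemma 6.** *For the words (5) and $X\in\mathcal K$, one has $\|\mathcal A_{w_k}X\|_2\le\|\mathcal A_{w_0}X\|_2$. If $d<\infty$, there are constants $c>0$ and $C$, independent of $k$, $\ell$ and $X$, such that*

$$
\|\mathcal A_{w_k}X\|_2\le Ce^{-ck}\|X\|_2 .
$$

*Proof.* Set $X_j=\mathcal A_{w_j}X$. Let $P=E\,\Gamma_{m-1}$ be the propagator across the $m$ cells of $w_{j-1}$, and let $G=G(u_j)$. The three copies of $w_{j-1}$ in $w_j$ give $X_j=\frac13(Y_1+Y_2+Y_3)$, where

$$
Y_1=X_{j-1},\qquad Y_2=P^\dagger X_{j-1}P,\qquad Y_3=(GP^2)^\dagger X_{j-1}(GP^2).
$$

These three operators have equal norms, so

$$
\Delta_j^2:=\|X_{j-1}\|_2^2-\|X_j\|_2^2=\tfrac19\sum_{a<b}\|Y_a-Y_b\|_2^2\ge0 .
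$$

This proves the first claim and shows that $\|Y_a-Y_b\|_2\le3\Delta_j$. Next,

$$
\|Y_1-Y_2\|_2=\|PX_{j-1}P^\dagger-X_{j-1}\|_2,\qquad 
\|Y_2-Y_3\|_2=\|PX_{j-1}P^\dagger-G^\dagger X_{j-1}G\|_2 .
$$

The triangle inequality eliminates the unknown propagator $P$:

$$
\|\mathcal G_{u_j}X_{j-1}-X_{j-1}\|_2\le6\Delta_j,\qquad \|X_j-X_{j-1}\|_2\le2\Delta_j . \tag{11}
$$

Now let $d<\infty$. By Lemma 5, some finite number $J$ of the maps $\mathcal G_u$ have no common nonzero fixed vector in $\mathcal K$. By compactness and continuity, there are a $\kappa\in(0,1)$ and a nonempty open set $O\subset Q^J$ such that

$$
\max_{i\le J}\|\mathcal G_{v_i}X'-X'\|_2\ge\kappa\|X'\|_2\qquad\text{for all }(v_1,\dots,v_J)\in O,\ X'\in\mathcal K .
$$

Suppose that $(u_{j+1},\dots,u_{j+J})\in O$ and $j+J\le k$. For each $i\le J$, (11) and the Cauchy–Schwarz inequality give

$$
\begin{aligned}
\|\mathcal G_{u_{j+i}}X_j-X_j\|_2
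&\le6\Delta_{j+i}+2\|X_{j+i-1}-X_j\|_2\\
&\le6\sum_{l=1}^J\Delta_{j+l}
\le6\sqrt J\,\big(\|X_j\|_2^2-\|X_{j+J}\|_2^2\big)^{1/2}.
\end{aligned}
$$

It follows that

$$
\|X_{j+J}\|_2^2\le\Big(1-\frac{\kappa^2}{36J}\Big)\|X_j\|_2^2 .
$$

By (U), the indices $j$ whose window lies in $O$ have density $|O|>0$. For large $k$, at least $|O|k/(2J)$ disjoint such windows occur among the levels $1,\dots,k$. The norm never increases at the other levels, and the exponential bound follows. ∎

For $d=\infty$ the constant $\kappa$ need not exist. The initial word $w_0$ takes over in that case.

**Lemma 7.** *For each $X\in\mathcal K$, $\sup_\ell\|\mathcal A_{w_0}X\|_2\to0$ as $k\to\infty$.*

The proof is given in the appendix.

**Proposition 8.** *For $B\in\mathcal K$, let $\overline B(t)=t^{-1}\int_0^tU(s)^\dagger BU(s)\,ds$. Then $\|\overline B(t)\|_2\to0$. If $d<\infty$, there is an $\alpha>0$ such that $\|\overline B(t)\|_2\le Ct^{-\alpha}\|B\|_2$ for all $B\in\mathcal K$ and $t\ge1$.*

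*Proof.* Consider a block of stage $k\ge3$ that starts at $t_0$, and put $\ell=3^k$. Delete the pulses of all other blocks. Cut each pulse of this block to the interval of half-width $k+1$ around its cell boundary. These intervals are disjoint.

Within the block, every discarded piece lies at distance at least $k$ from the centre of its pulse. The integrated norm of the discarded drive is therefore at most $Ck3^ke^{-k^2}$. Each cut pulse acts as a gate that differs from the corresponding $G$ by at most $Ce^{-k^2}$. Thus, in the $n$-th cell and for $k+1\le s\le\ell-k-1$,

$$
\big\|U(t_0+n\ell+s)U(t_0)^\dagger-e^{-iHs}\Gamma_n\big\|\le Ck3^ke^{-k^2}.
$$

The excluded values of $s$ make up a fraction $2(k+1)3^{-k}$ of the block. Consequently the average of $U^\dagger BU$ over the block has Hilbert–Schmidt norm at most

$$
\delta_k=\|\mathcal A_{w_k}B_k\|_2+Ck3^{-k}\|B\|_2,\qquad B_k=\frac1\ell\int_0^\ell e^{iHs}Be^{-iHs}\,ds .
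$$

For the first two stages we use $\delta_1=\delta_2=\|B\|_2$.

By von Neumann's ergodic theorem, $B_k$ converges in $\mathcal K$ to some $B_\infty$. Lemmas 6 and 7 give

$$
\|\mathcal A_{w_k}B_k\|_2\le\|\mathcal A_{w_0}B_\infty\|_2+\|B_k-B_\infty\|_2\to0 ,
$$

so $\delta_k\to0$. For $d<\infty$, Lemma 6 gives $\delta_k\le Ce^{-ck}\|B\|_2$, where we may assume $c<\ln3$.

Let $t$ lie in stage $k\ge2$. Split $[0,t]$ into complete blocks and a remainder of length at most $k9^k$. Since stage $j$ lasts $j27^j$ and $t\ge(k-1)27^{k-1}$,

$$
\|\overline B(t)\|_2\le C\sum_{j\le k}27^{\,j-k}\delta_j+C3^{-k}\|B\|_2 .
$$

The right side tends to zero. For $d<\infty$ it is at most $Ce^{-ck}\|B\|_2$. Because $t\le C\,28^k$, the power law holds with $\alpha=c/\ln28$. ∎

### 3.4 Time evolution in the thermostat

Let $\hat R^\circ(t)$ be defined as in (4), with $\psi$ replaced by $\psi^\circ(t)=e^{-\beta H/2}U(t)\chi$. For a bounded observable $A$,

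$$
\operatorname{tr}\big(\hat R^\circ(t)A\big)=\langle\chi|\overline B(t)|\chi\rangle,\qquad B=e^{-\beta H/2}Ae^{-\beta H/2}. \tag{12}
$$

Here $\overline B(t)$ is defined by the formula of Proposition 8. We also use the elementary inequality

$$
\big\||\varphi\rangle\langle\varphi|-|\varphi'\rangle\langle\varphi'|\big\|_1\le(\|\varphi\|+\|\varphi'\|)\,\|\varphi-\varphi'\| . \tag{13}
$$

*Proof of Theorem 1.* For $t$ in stage $k$, Lemma 4 together with (7) and (13) gives

$$
\|\hat R(t)-\hat R^\circ(t)\|_1\le C3^{-k}\|\chi\|^2\le Ct^{-\alpha}\|\chi\|^2 .
$$

If $\|A\|\le1$, the operator $B-(\operatorname{tr}B/d)\mathbb 1$ lies in $\mathcal K$ and has Hilbert–Schmidt norm at most $Z$. By (12) and Proposition 8,

$$
\Big|\operatorname{tr}\big(\hat R^\circ(t)A\big)-\frac{\|\chi\|^2}{d}\operatorname{tr}\big(e^{-\beta H}A\big)\Big|\le C\|\chi\|^2t^{-\alpha}.
$$

Taking the supremum over $A$ proves the first bound in (8). For any $\lambda>0$ one has

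$$
\|R-\rho\|_1\le\frac2\lambda\,\|\hat R-\lambda\rho\|_1 . \tag{14}
$$

The choice $\lambda=\|\chi\|^2Z/d$ proves the second bound. The exponent comes from Proposition 8 and is therefore independent of $\beta$. ∎

*Proof of Theorem 2.* Put $b=\|\chi_0\|^2+\eta^2$. Every Hilbert–Schmidt operator $K$ satisfies

$$
\mathbb E\|K\chi\|^2\le b\|K\|_2^2 . \tag{15}
$$

Lemma 4 and (12) extend to the present $\chi$ by truncating the series for $\xi$ and passing to the limit with (15). Then (7), (10), (13) and the Cauchy–Schwarz inequality give $\mathbb E\|\hat R-\hat R^\circ\|_1\to0$.

For a trace-class operator $F$, the Gaussian variable $\langle\xi|F|\xi\rangle$ has mean $\operatorname{tr}F$ and variance $\|F\|_2^2$. Each cross term between $\chi_0$ and $\xi$ has root mean square at most $\|\chi_0\|\,\|F\|_2$. Hence

$$
\Big(\mathbb E\big|\langle\chi|F|\chi\rangle-\eta^2\operatorname{tr}F\big|^2\Big)^{1/2}\le(\|\chi_0\|+\eta)^2\|F\|_2 .
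$$

Take $F=\overline B(t)$ from (12). Its trace equals $\operatorname{tr}(e^{-\beta H}A)$ for all $t$, while its Hilbert–Schmidt norm tends to zero by Proposition 8. Thus every matrix element of $\hat R^\circ(t)$ converges in mean square to that of $\eta^2e^{-\beta H}$.

Let $\Pi$ be a spectral projection of $H$ of finite rank. By (13) and (15), uniformly in $t$,

$$
\mathbb E\|\hat R^\circ-\Pi\hat R^\circ\Pi\|_1\le2b\,\big(Z\operatorname{tr}[(\mathbb 1-\Pi)e^{-\beta H}]\big)^{1/2}.
$$

Letting first $t\to\infty$ and then $\Pi\uparrow\mathbb 1$ proves the first limit in (9). The second follows from (14) with $\lambda=\eta^2Z$. ∎

*Proof of Corollary 3.* The tensor power $\psi^{\otimes q}$ solves (2) on the symmetric subspace, with $H$ and each $V_j$ replaced by the sum of its actions on the $q$ factors. This subspace is an irreducible representation of $\mathfrak u(d)$, so (B) holds on it. The vector $\chi$ is replaced by $\chi^{\otimes q}$.

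Let $\Pi_q$ be the projection onto the symmetric subspace. Theorem 1 gives

$$
\frac1t\int_0^t\big(|\psi\rangle\langle\psi|\big)^{\otimes q}\,ds\ \longrightarrow\ \|\chi\|^{2q}\,(e^{-\beta H})^{\otimes q}\frac{\Pi_q}{\operatorname{tr}\Pi_q}.
$$

The right side is the $q$-th moment of $|\psi'\rangle\langle\psi'|$, where $\psi'=e^{-\beta H/2}\varphi$ and $\varphi$ is uniform on the sphere of radius $\|\chi\|$. The trajectory is bounded, so convergence of all moments implies weak convergence. Weighting by the squared norm and passing to rays gives the Scrooge distribution. ∎

### 3.5 Fermions in a harmonic oscillator

Consider $N$ spin-polarised fermions in a one-dimensional oscillator of frequency $\omega$,

$$
H=\omega\sum_{n\ge0}\big(n+\tfrac12\big)c_n^\dagger c_n+\sum_{i<j}v(x_i-x_j).
$$

Here $c_n^\dagger$ creates a fermion in the $n$-th oscillator level, and $v$ is any bounded real pair potential, for instance the Gaussian repulsion of [4]. Condition (A) holds at every temperature by the min–max principle. We choose the one-body couplings

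$$
V_1=\sum_{n\ge0}2^{-n}c_n^\dagger c_n,\qquad V_2=\sum_{n\ge0}\big(c_{n+1}^\dagger c_n+c_n^\dagger c_{n+1}\big). \tag{16}
$$

Both are bounded at fixed $N$.

Distinct finite sets of levels have distinct sums $\sum2^{-n}$. An operator commuting with $V_1$ is therefore diagonal in the occupation basis. The operator $V_2$ moves one fermion by one level, and such moves connect every configuration to the Fermi sea. A diagonal operator commuting with $V_2$ is thus a multiple of the identity.

So (B) holds for every $N$ and $v$, and Theorem 2 applies without any basis truncation. In particular, for every $n$ and every $T>0$,

$$
\operatorname{tr}\big(R(t)\,c_n^\dagger c_n\big)\longrightarrow\operatorname{tr}\big(\rho\,c_n^\dagger c_n\big)\qquad\text{in the mean}.
$$

The same holds for all bounded many-body observables. The limit is the canonical state of $H$ itself, with no shift caused by the coupling.

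For the ideal gas, $v=0$, the random perturbation can be avoided. Restrict the couplings (16) to the lowest $M\ge N$ orbitals. The span of the determinants built from these orbitals is invariant, and the argument above proves (B) on it. Theorem 1 then applies to every initial state in this span.

The generator in (6) is now a one-body operator. A Slater determinant therefore stays a single determinant, and only $N$ vectors of length $M$ have to be propagated. No auxiliary two-body force is needed.

The limit is the canonical state $\rho_M$ of the $M$-orbital system. With $y=e^{-\beta\omega}$, the standard Gaussian binomial formula gives $Z_M/Z=\prod_{j=1}^N(1-y^{M-N+j})$. Hence

$$
\|\rho_M-\rho\|_1=2\Big(1-\frac{Z_M}{Z}\Big)\le\frac{2\,y^{M-N+1}}{1-y}.
$$

This truncation error decreases as the ground state is approached, which is the regime in which the scheme of [4] loses accuracy.

The method has the following limitations.

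* The exponent $\alpha$ depends on the system and may be very small, and $C$ may grow rapidly with $\beta$. No claim of computational efficiency is made, and no simulations are reported.
* For interacting systems the full wave function is propagated. The question raised in [5] remains open within the variational family of Gaussian wave packets.
* For $d=\infty$ no rate is obtained, and $\eta>0$ is needed in the proof. For $\eta=0$ the argument gives only $\hat R(t)\to0$ and does not determine the normalised average.

## Appendix: Proof of Lemma 7

Put $\mathcal C_uX=E^\dagger(\mathcal G_uX)E$. This map is unitary on $\mathcal K$, and $\Gamma_n^\dagger X\Gamma_n=\mathcal C_{v_1}\cdots\mathcal C_{v_n}X$. For fixed $L\ge2$ define

$$
Y_L(v_1,\dots,v_{L-1})=\frac1L\sum_{n=0}^{L-1}\mathcal C_{v_1}\cdots\mathcal C_{v_n}X .
$$

Shifting the summation index in $\mathcal A_{w_0}X$ by $n<L$ changes this average by at most $2L\|X\|_2/k$. Averaging over these shifts gives

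$$
\|\mathcal A_{w_0}X\|_2\le\frac1k\sum_{m=0}^{k-1}\|Y_L(u_{m+1},\dots,u_{m+L-1})\|_2+\frac{2L}{k}\|X\|_2 .
$$

The functions $\|Y_L\|_2$ are bounded and Lipschitz on $Q^{L-1}$, uniformly in $\ell$. By (U) and the Arzelà–Ascoli theorem, the averages on the right converge to the corresponding integrals uniformly in $\ell$. Therefore

$$
\limsup_{k\to\infty}\,\sup_\ell\|\mathcal A_{w_0}X\|_2\le\sup_\ell\Big(\int_{Q^{L-1}}\|Y_L\|_2^2\Big)^{1/2}. \tag{17}
$$

Let $\Phi=\int_Q\mathcal C_u\,du$ and $S_l=l^{-1}\sum_{n<l}\Phi^nX$. For $n\le n'$, unitarity shows that the integrated scalar product of the $n$-th and $n'$-th terms in the sum defining $Y_L$ is $\langle X,\Phi^{n'-n}X\rangle$. Hence

$$
\int_{Q^{L-1}}\|Y_L\|_2^2\le\frac2{L^2}\sum_{l=1}^L l\,|\langle X,S_l\rangle| . \tag{18}
$$

It remains to show that $\langle X,S_l\rangle\to0$ uniformly in $\ell$. To do so, let $\ell$ depend on $l$ in an arbitrary way. We have $\|S_l\|_2\le\|X\|_2$ and $\|\Phi S_l-S_l\|_2\le2\|X\|_2/l$. Conjugation by $E$ preserves norms, so

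$$
\iint_{Q^2}\|\mathcal G_uS_l-\mathcal G_{u'}S_l\|_2^2\,du\,du'
=2\big(\|S_l\|_2^2-\|\Phi S_l\|_2^2\big)\le\frac{8\|X\|_2^2}{l}.
$$

Let $S$ be a weak limit point of the bounded sequence $S_l$. By weak lower semicontinuity of the norm and Fatou's lemma, the double integral vanishes with $S$ in place of $S_l$. By continuity, $\mathcal G_uS=\mathcal G_0S=S$ for every $u$. Lemma 5 gives $S=0$.

Thus $S_l\to0$ weakly for every choice of $\ell(l)$, which is the required uniformity. The right side of (18) then tends to zero uniformly in $\ell$ as $L\to\infty$, and (17) proves the lemma. ∎
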